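\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Packing loose Hamilton cycles in the random hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
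\begin{abstract}
Fix $r\ge3$ and expose the edges of the complete $r$-graph on $n$ vertices in random order, where $(r-1)\mid n$. After $m$ steps, the number of edge-disjoint loose Hamilton cycles is at most the minimum degree and at most $(r-1)m/n$. We prove that, with high probability, at every step either the first bound is attained or the second is attained up to an additive constant. For $r=3$ this constant cannot be zero. In particular, $k$ edge-disjoint loose Hamilton cycles appear exactly when the minimum degree reaches $k$, for all $k$ up to an explicit and optimal multiple of $\log n$. The case $k=1$ is a recent theorem of Le\'on and Liu. The method also shows that random $k$-out hypergraphs have perfect matchings for large constant $k$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{loose Hamilton cycle} in an $r$-graph on $[n]$ is a set of $N=n/(r-1)$ edges that cover $[n]$ and can be arranged around a circle so that neighbouring edges share exactly one vertex and all other pairs are disjoint. The shared vertices are its \emph{intersection vertices}, and the rest are \emph{private}. We always assume $(r-1)\mid n$. Write $\nu(H)$ for the largest number of edge-disjoint loose Hamilton cycles in $H$, and $\delta_1(H)$ for the minimum degree.

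Order the $r$-subsets of $[n]$ uniformly at random, and let $\cH_m$ consist of the first $m$ of them. Put
\[
\tau_k=\min\{m:\delta_1(\cH_m)\ge k\}\qquad\text{and}\qquad
\tau_{\LH,k}=\min\{m:\nu(\cH_m)\ge k\}.
\]
Le\'on and Liu~\cite{LL} proved that $\tau_{\LH,1}=\tau_1$ with high probability (whp) for $r=3$. They also give the result for $r\ge4$, through a Lean formalisation and a separate draft. We determine $\nu(\cH_m)$ throughout the process, exactly when the minimum degree is the bottleneck and up to an additive constant otherwise.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a constant $C$ such that whp, for all $0\le m\le\binom nr$ simultaneously,
\[
\min\Bigl\{\delta_1(\cH_m),\ \frac{(r-1)m}{n}-C\Bigr\}\le\nu(\cH_m)\le
\min\Bigl\{\delta_1(\cH_m),\ \frac{(r-1)m}{n}\Bigr\}.
\]
\end{theorem}

The upper bound is trivial. The lower bound gives the asymptotically full range of the hitting-time statement.

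\begin{corollary}\label{cor:hit}
Let $c_r=(r-1)/\bigl(1-(r-1)\log\frac r{r-1}\bigr)$, so that $c_3=10.57\ldots$, and fix $\eps>0$. Whp $\tau_{\LH,k}=\tau_k$ for all $1\le k\le(c_r-\eps)\log n$. If $k=\lceil(c_r+\eps)\log n\rceil$, then whp $\tau_{\LH,k}>\tau_k$.
\end{corollary}

One might expect $\nu(\cH_m)$ always to be the integer part of the upper bound. For $r=3$ this is false.

\begin{proposition}\label{prop:false}
Let $r=3$, $k=\lceil12\log n\rceil$ and $m=kn/2$. Whp $\delta_1(\cH_m)\ge k$ but $\nu(\cH_m)<k$.
\end{proposition}

We do not determine the best value of $C$, nor whether it can be zero for $r\ge4$.

We turn to earlier work. For graphs, Bollob\'as and Frieze~\cite{BF} found the hitting time for any fixed number of edge-disjoint Hamilton cycles. That $G(n,p)$ whp contains $\lfloor\delta_1/2\rfloor$ such cycles for every $p$ was established in~\cite{KKO,KS,KO}.

For hypergraphs, Johansson, Kahn and Vu~\cite{JKV} found the threshold for perfect matchings, and Kahn~\cite{Kahn} found their hitting time. The order of the threshold for loose Hamilton cycles was obtained in a series of papers beginning with~\cite{Frieze,DF}, and its leading constant by Frieze and P\'erez-Gim\'enez~\cite{FP}.

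Packings of loose Hamilton cycles were studied by Frieze and Krivelevich~\cite{FK}. The closest result to ours is that of Ferber, Luh, Montealegre and Nguyen~\cite{FLMN}. They cover all but an $o(1)$ fraction of the edges when the average degree is at least a sufficiently large power of $\log n$. Theorem~\ref{thm:main} removes the restriction on the density, and leaves only $O(n)$ edges uncovered unless the minimum degree prevents this. For the complete $r$-graph, exact decompositions were recently obtained by Lang, Piga and Sanhueza-Matamala~\cite{LPS}.

\subsection*{Overview of the argument}
The proofs in~\cite{JKV,Kahn,LL} delete edges from the complete hypergraph and control every edge marginal along the way. We use none of these theorems. We work instead in random hypergraphs of constant degree, start from a large family of almost spanning structures, and repair its defects one at a time. The main tool is a transference lemma that holds for all subgraphs at once, and so can be used again after cycles have been removed.

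Several ideas are borrowed. As in~\cite{LL}, we split intersection vertices into two copies, and we cover vertices of atypical degree by prescribed edges in which they are private. Comparing edges with non-edges by resampling is central to~\cite{Kahn,LL}. Our version combines it with a planted measure, as in~\cite{MNSZ}, and with a union bound over small fingerprints, as in the container method~\cite{BMS,ST}. The rescue step is in the spirit of Friedman and Pippenger~\cite{FrP}, and repeated halving with the local lemma is due to Alon~\cite{Alon}. Covering each leftover at the next stage is the iterative absorption scheme of~\cite{KKO}; see~\cite{CFSS} for its use with matchings in random $3$-graphs.

\subsection*{Paper organisation}
Section~\ref{sec:sketch} sketches the proof and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:reduction} derives the results above from a packing theorem for the core. Sections~\ref{sec:greedy}--\ref{sec:completion} construct one cycle, and Section~\ref{sec:levels} proves the core packing theorem. Section~\ref{sec:conclusion} treats the $k$-out model.

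\section{Proof sketch}\label{sec:sketch}

Consider first a nearly regular subgraph of a random $r$-graph of large constant degree $D$. Once the intersection vertices are fixed, a loose Hamilton cycle becomes a perfect matching on a set of \emph{slots}. A greedy process gives $(D/O(1))^N$ matchings that miss the same small set of slots. We keep this whole family and shrink the uncovered set.

To cover $r$ slots, take one edge through each of them. These edges occupy $r(r-1)$ further slots, which we regroup into $r-1$ sets of size $r$. The new sets are usually not edges. However, the transference lemma shows that a constant proportion of \emph{all} $r$-sets can be forced into the family while keeping it large. We force the $r-1$ sets in and exchange them for the $r$ real edges. A constant proportion of the choices of edges work, so this step rarely fails. When it fails, we cover the slots by \emph{rescue edges} and accept a bounded number of new uncovered slots. Failures are rare enough for the procedure to terminate.

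To pack cycles, we split the random hypergraph into nearly regular \emph{levels} of constant degree and process them in turn. The first few cycles of a level contain everything left over from the previous level. Their intersection vertices are chosen so that the remaining degrees become equal up to $O(1)$. The other cycles then use most of the level. Apart from the few edges at vertices of atypical degree, only the last leftover is lost, and it has $O(n)$ edges.

\section{Preliminaries}\label{sec:prelim}

We fix $r\ge3$, take $n$ large, and allow implicit constants to depend on $r$. A hypergraph $H$ is identified with its edge set, and $V(H)$ is the union of its edges. We write $\Delta_1$ and $\Delta_2$ for the maximum degree and the maximum codegree of a pair, and $H-B$ for the set of edges disjoint from $B$. Put $\Lambda=\binom{n-1}{r-1}$. Let $\cG(d)$ be the random $r$-graph on $[n]$ in which each $r$-set is present independently with probability $d/\Lambda$.

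The first two parts of the next lemma are standard~\cite[Chapter~2]{JLR}. The third is the local lemma in the form of~\cite[Theorem~1.1]{HSS}.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item If $Z$ is binomial with mean $\mu$, then $\PP[Z\ge2\mu+y]\le e^{-y}$, and $\PP[|Z-\mu|\ge a\mu]\le2e^{-a^2\mu/3}$ for $0<a\le1$. Suppose that $\mu=\Theta(\log n)$ and the success probability is $O(1/n)$. Then, for fixed $a\ne1$, the tail beyond $(a+o(1))\mu$ has probability $e^{-(\varphi(a)+o(1))\mu}$, where $\varphi(a)=1-a+a\log a$.
\item Let $\cR$ be a family of subsets of a ground set, and keep each element independently with probability $p$. Put $\mu=\sum_{R\in\cR}p^{|R|}$ and $\bar\Delta=\sum p^{|R\cup R'|}$, summed over ordered pairs of intersecting members, including $R=R'$. The probability that no member of $\cR$ is kept entirely is at most $\exp\{-\mu^2/\bar\Delta\}$.
\item Consider bad events determined by independent variables, each sharing variables with at most $\Delta$ others and having probability at most $x(1-x)^\Delta$. With positive probability none occurs. Conditioning on this multiplies the probability of an event sharing variables with at most $j$ bad events by at most $(1-x)^{-j}$.
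\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:balance}
Fix $L$, let $D$ be large, and let $P$ be an $r$-graph with $\Delta_1(P)\le3D$ and $\Delta_2(P)\le5r$. Attach independent random variables to disjoint blocks of at most $L$ vertices. For $v\in e\in P$ and $i\in[L]$, let $I_{v,e,i}$ be an indicator depending only on the blocks that meet $e-v$. Then in some outcome every sum $\sum_{e\ni v}I_{v,e,i}$ is within $D^{2/3}$ of its mean.
\end{lemma}
\begin{proof}
Each sum depends on at most $3rD$ variables, and each variable changes it by at most $5rL$. By the bounded differences inequality, it deviates by more than $D^{2/3}$ with probability $\exp\{-\Omega_L(D^{1/3})\}$. It shares variables with $O_L(D^2)$ other sums, so the local lemma applies.
\end{proof}

\begin{definition}
Fix $J\subseteq[n]$ with $|J|=N$. Each $v\in J$ has two \emph{slots} $v^+,v^-$, and each $v\notin J$ has one slot, also called $v$. There are $rN$ slots. An \emph{arc} from $x$ to $y$ is a set $\{x^+,y^-\}\cup Q$, where $x,y\in J$ are distinct and $Q\subseteq[n]\setminus J$ has size $r-2$. Its \emph{underlying edge} is $\{x,y\}\cup Q$. For an $r$-graph $P$, let $\vec P$ be the set of arcs with underlying edge in $P$.

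A matching of arcs defines a digraph on $J$. A \emph{tour} is a perfect matching of the slots whose digraph is a single cycle, and a \emph{partial tour} is a subset of a tour.
\end{definition}

The underlying edges of a tour form a loose Hamilton cycle with intersection set $J$. A non-perfect matching of arcs is a partial tour exactly when its digraph is acyclic.

A \emph{state} is a pair $(F,U)$, where $F$ is a set of arcs and $U$ is a set of slots. For a set $X$ of arcs, let $\Phi_X(F,U)$ count the sets $M\subseteq X\setminus F$ such that $F\cup M$ is a partial tour whose set of uncovered slots is $U$. All these sets have size $h=h(F,U)=N-|F|-|U|/r$. The \emph{weight} of the state at scale $d$ is
\[
w_X^d(F,U)=d^{-h}\,\Phi_X(F,U).
\]

Put $\xi=1/(40r)$ and $K=160r^2$. A set of $x$ edges is \emph{$\zeta$-crowded} if $K\le x\le\zeta n$ and it spans fewer than $(r-1-\xi)x$ vertices. An $r$-graph is \emph{$\zeta$-sparse} if it has no $\zeta$-crowded subset.

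\begin{lemma}\label{lem:sparse}
For every $a>0$ there is $\zeta>0$ such that the sum of $(a/\Lambda)^{|E_0|}$ over all $\zeta$-crowded sets $E_0$ of $r$-subsets of $[n]$ is $O_a(n^{-4r})$.
\end{lemma}
\begin{proof}
With $y=\lfloor(r-1-\xi)x\rfloor$, the sets of size $x$ contribute at most
$\binom ny\binom{y^r}{x}(a/\Lambda)^x\le\bigl(O(a)(x/n)^\xi\bigr)^x$.
For small $\zeta$, the sum over $K\le x\le\zeta n$ is $O_a(n^{-\xi K})$, and $\xi K=4r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} from the core packing theorem}\label{sec:reduction}

The next theorem is proved in Section~\ref{sec:levels}. We call $H-B$ the \emph{core}.

\begin{theorem}[Core packing]\label{thm:core}
There is $\eta\in(0,1)$ such that for every $\ell$ there is $C$ with the following property. Let $\frac12\log n\le d\le\Lambda$, let $H\sim\cG(d)$, and let $B=\{v:|d_H(v)-d|>\eta d\}$. With probability $1-O(n^{-3r})$, the following holds for every $k\le|H-B|/N-C$. Suppose that $r$-sets $f_{v,i}\ni v$ are given for $v\in B$ and $i\in[k]$, and that, with $Z_0=B\cup\bigcup f_{v,i}$,
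\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $f_{v,i}-v$ are disjoint from each other and from $B$;
\item $|Z_0|\le n/\log^2n$, and at most $n$ edges of $H$ meet $B$;
\item every $u\notin B$ lies in at most $\ell$ edges $e\in H$ for which $e-u$ meets $Z_0$.
\end{enumerate}
Then $H-B$ and the sets $f_{v,i}$ together contain $k$ edge-disjoint loose Hamilton cycles.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:core}]
Put $c=\eta^2/30$ and $\ell=2\lceil2/c\rceil+2$, and take $C$ from Theorem~\ref{thm:core}. We prove the lower bound with constant $C+3$.

Choose $C_0\ge1$ so that $\PP[B\ne\varnothing]\le n^{-3r}$ whenever $d\ge C_0\log n$, and put $m_0=\lceil C_0n\log n/r\rceil$. For $m\ge m_0$, the hypergraph $\cG(rm/n)$ has exactly $m$ edges with probability at least $n^{-r}$, and conditionally on this it has the law of $\cH_m$. Thus $\nu(\cH_m)\ge\lfloor m/N-C\rfloor$ with probability $1-O(n^{-2r})$. A union bound covers all $m\ge m_0$.

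For smaller $m$, generate the process from independent uniform arrival times in $[0,\Lambda]$. Let $H(d)\sim\cG(d)$ consist of the edges that arrive by time $d$. For $1\le k\le C_0\log n$, define $d_k$ and $d_k^-$ by
\[
d_k=\max\Bigl\{\tfrac12\log n,\ \tfrac r{r-1}(k+C+1)\Bigr\},\qquad
\PP[\Bin(\Lambda,d_k^-/\Lambda)<k]=\frac{\log^3n}{n}.
\]
Both are $O(\log n)$. Choose $d^+=O(\log n)$ larger than all of them, such that whp $\cH_{m_0}\subseteq H^+:=H(d^+)$. Let $B_k$ be the set $B$ defined by $H(d_k)$. Call an edge $e\in H^+$ through $u$ \emph{$k$-spoiled at $u$} if $e-u$ meets $B_k$, or meets another edge of $H^+$ that meets $B_k$.

\begin{claim}\label{cl:typical}
Whp the following statements hold for all these $k$.
\begin{enumerate}
\item We have $\Delta_1(H^+)=O(\log n)$, $|B_k|\le n^{1-c/2}$, $|H(d_k)|=d_kn/r+o(n)$ and $\delta_1(H(d_k^-))<k$.
\item At most $\ell$ edges are $k$-spoiled at any vertex.
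\item No edge is $k$-spoiled at a vertex of degree at most $k+\ell$ in $H(d_k^-)$.
\end{enumerate}
\end{claim}
\begin{proof}
The first three bounds in (i) follow from Lemma~\ref{lem:tools}(i) and Markov's inequality, since $\PP[v\in B_k]\le n^{-c}$. Put $p=d_k^-/\Lambda$. If $\Lambda-O(n^{r-2})\le\Lambda'\le\Lambda$, then
\begin{equation}\label{eq:bin}
\PP[\Bin(\Lambda',p)<k]\le(1-p)^{\Lambda'-\Lambda}\,\frac{\log^3n}n=\Bigl(1+O\Bigl(\frac{\log n}n\Bigr)\Bigr)\frac{\log^3n}n .
\end{equation}
Two given vertices both have degree below $k$ with probability at most the square of this bound. By Chebyshev's inequality, the last assertion of (i) fails for a given $k$ with probability $O(\log^{-3}n)$. Successive point probabilities of $\Bin(\Lambda',p)$ grow by factors $O(\log n)$, so \eqref{eq:bin} also gives $\PP[\Bin(\Lambda',p)\le k+\ell]\le n^{-1+o(1)}$.

For fixed $j$, the expected number of connected $j$-edge subgraphs of $H^+$ is $O(n\log^jn)$. The expectation drops by a factor $n$ for each independent cycle in the incidence graph. Hence whp no connected subgraph with at most six edges has two independent cycles. In that case any two vertices are joined by at most two Berge paths of length at most two, and each vertex lies on at most one Berge $2$-cycle.

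Condition on the presence of a fixed subgraph of bounded size, and mark some of its vertices. At each marked vertex, count the edges outside the subgraph that avoid the other marked vertices. These counts are independent binomials, and they differ from the true degrees by $O(1)$ when $\Delta_2(H^+)\le2$. So, on that event, requiring a marked vertex to lie in $B_k$ costs a factor $n^{-c}$. Requiring it to have degree at most $k+\ell$ in $H(d_k^-)$ costs a factor $n^{-1+o(1)}$.

An edge that is $k$-spoiled at $u$ either starts a Berge path of length at most two from $u$ to another vertex of $B_k$, or lies on a Berge $2$-cycle through $u$. The probability that some vertex has $\lceil2/c\rceil$ other vertices of $B_k$ within distance two is at most $n^{-1+o(1)}$. This gives (ii). The two ways of violating (iii) have probabilities at most $n^{-c+o(1)}$ and $n^{-1+o(1)}$. All these bounds can be summed over $k$.
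\end{proof}

Assume the claim, and the conclusion of Theorem~\ref{thm:core} for every $H(d_k)$. Suppose that $m\le m_0$, that $\delta_1(\cH_m)\ge k\ge1$ and that $m\ge(k+C+2)N$. By (i) and the inequality $d_1^->\frac12\log n$, the hypergraph $\cH_m$ contains both $H(d_k^-)$ and $H(d_k)$. Also $|H(d_k)-B_k|\ge(k+C)N$.

By (ii) and (iii), every $v\in B_k$ lies in $k$ edges $f_{v,1},\dots,f_{v,k}$ of $\cH_m$ that are not $k$-spoiled at $v$. These edges satisfy (a). Condition (b) follows from (i), and (c) follows from (ii). Thus $\nu(\cH_m)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hit}]
Let $C$ be as in Theorem~\ref{thm:main}, and define $d_k$ with this constant. Note that $\frac r{r-1}\varphi(\frac{r-1}r)=1/c_r$. Let $k\le(c_r-\eps)\log n$. By Lemma~\ref{lem:tools}(i), a vertex has degree below $k$ in $H(d_k)$ with probability at least $n^{-1+\Omega(\eps)}$, so $d_k\le d_k^-$. As in Claim~\ref{cl:typical}(i), whp $\tau_k>|H(d_k)|\ge(k+C)N$ for all these $k$. Theorem~\ref{thm:main} now gives $\tau_{\LH,k}=\tau_k$.

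For $k=\lceil(c_r+\eps)\log n\rceil$, the same tail estimate shows that $H(\frac r{r-1}(k-1))$ whp has minimum degree at least $k$. It whp has fewer than $kN$ edges, so $\tau_k<kN\le\tau_{\LH,k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Whp $\cH_m$ contains $H=H(3k/2-1)$, whose expected degree is $(18+o(1))\log n$. Since $18\varphi(2/3)>1.13$, whp $\delta_1(H)\ge k$. Fix a set of $\lceil n^{0.95}\rceil$ vertices, and at each of them count the edges of $H$ that avoid the others. These counts are independent and $18\varphi(4/3)<0.91$, so whp one of them exceeds $2k$. But $k$ edge-disjoint cycles would use all $m$ edges, and would force every degree to be at most $2k$.
\end{proof}

\section{Counting partial tours}\label{sec:greedy}

We need a counting version of Pippenger's theorem (compare~\cite{AK}) in which the loss $e^{-O(n)}$ does not depend on the size of the uncovered set.

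\begin{lemma}\label{lem:greedy}
For every $\beta\in(0,1)$ there is $\gamma>0$ such that the following holds for large $n$. Let $d>0$, and let $X$ be a set of arcs with $\sum_\sigma|d_X(\sigma)-d|\le\gamma dN$ and $\Delta_2(X)\le\gamma d$, where $\sigma$ ranges over the slots. Let $F_0$ be a set of at most $\gamma n$ arcs with pairwise disjoint underlying edges. Then there is $U_0$ with $|F_0|+|U_0|\le\beta n$ and $w^d_X(F_0,U_0)\ge e^{-4n}$.
\end{lemma}
\begin{proof}
Implicit constants here may depend on $\beta$. Delete all arcs through slots of degree above $2d$; there are at most $2\gamma dN$ of them. Starting from the remaining set $X_0$, obtain $X_{i+1}$ from $X_i$ by choosing a uniformly random arc and deleting its slots. Put
\[
d_i=d(1-i/N)^{r-1},\qquad z_\sigma=d_{X_i}(\sigma)-d_i,\qquad \Psi_i=\sum_\sigma z_\sigma^2,
\]
where the sum is over the surviving slots. Then $\Psi_0=O(\gamma d^2N)$ and $|X_i|=(N-i)d_i+\frac1r\sum_\sigma z_\sigma$. Put $\beta'=\beta/(2r)$. Stop at $i_0=\lceil(1-\beta')N\rceil$, or earlier if $|X_i|<\frac12(N-i)d_i$.

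Consider a step before stopping. Let $L_\sigma$ count the arcs $S\ni\sigma$ for which $S-\sigma$ meets the chosen arc. Then $0\le L_\sigma\le r\gamma d$ and $\Psi_{i+1}\le\sum_\sigma(z_\sigma-L_\sigma+d_i-d_{i+1})^2$. Conditionally on $X_i$,
\begin{align*}
\EE L_\sigma&=\frac1{|X_i|}\sum_{S\ni\sigma}\Bigl(\sum_{\sigma'\in S-\sigma}(d_i+z_{\sigma'})+O(\gamma d)\Bigr)\\
&=d_i-d_{i+1}+\frac1N\,O\Bigl(|z_\sigma|+\frac1d\sum_{S\ni\sigma}\sum_{\sigma'\in S}|z_{\sigma'}|+\sqrt{\Psi_i/N}+\gamma d\Bigr).
\end{align*}
In particular, $\EE L_\sigma^2\le r\gamma d\,\EE L_\sigma=O(\gamma d^2/N)$. Expand the squares, and bound the cross terms using $2|xy|\le x^2+y^2$ and $\Delta_1(X_i)\le2d$. This gives
\[
\EE[\Psi_{i+1}\mid X_i]\le(1+O(1/N))\Psi_i+O(\gamma d^2).
\]
So the expected value of $\Psi$ at the stopping time is $O(\gamma d^2N)$. Stopping early forces $\Psi_i=\Omega(d^2N)$, and therefore has probability $O(\gamma)$. At each step at most $N\gamma d$ arcs would close a directed cycle, so the expected number of cycles is $O(\gamma N)$. For small $\gamma$, with probability at least $1/2$ we obtain a matching of $i_0$ arcs with at most $\beta'N$ cycles.

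Any given matching is obtained with probability at most
\[
i_0!\prod_{i<i_0}\frac2{(N-i)d_i}\le d^{-i_0}\,2^Ne^{(r-1)N}.
\]
Hence $\sum_Md^{-|M|}\ge e^{-rN}$, where $M$ ranges over the matchings just described. From each $M$ delete one arc of every cycle, and all arcs that share a vertex with an arc of $F_0$. Call the result $M'$. Then $M'\cup F_0$ is a partial tour with at most $r(2\beta'N+(r+2)\gamma n)$ uncovered slots. The sets $M$ giving the same $M'$ contribute at most $d^{-|M'|}(1+1/d)^{|X_0|}\le d^{-|M'|}e^{2N}$ to the sum. There are at most $2^{rN}$ possible uncovered sets, so one of them has weight at least $e^{-(2r+2)N}\ge e^{-4n}$.
\end{proof}

\section{Transference from edges to non-edges}\label{sec:transfer}

In this section and the next, $D$ is large and $n$ is large in terms of an upper bound on $D$. Put $D_1=D^{1/2}$ and $D_2=D^{1/4}$. Let $G\sim\cG(D)$, and form $G'$ by keeping each edge of $G$ independently with probability $1/D_1$. Thus $G'\sim\cG(D_1)$.

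An arc is \emph{foreign} if it is not in $\vec G$. A state $(F,U)$ is \emph{admissible} if $h(F,U)\ge N/2$ and $F$ has at most $2n/\log^2n$ foreign arcs. Put $a=1/(32r)$. Given $J$, a state and a set $Y$ of arcs, let
\[
\cS(Y)=\bigl\{\text{arcs }S\notin F:\ \Phi_Y(F+S,U)\ge a\,\Phi_Y(F,U)/D_2\bigr\}.
\]
Call $(G,G')$ \emph{typical} if $|G'|\le D_1n$ and
\begin{equation}\label{eq:typical}
|\cS(Y)\cap\vec{G'}|\le\frac{4D_1}{\Lambda}|\cS(Y)|+3D^{2/5}n
\end{equation}
for every $J$, every admissible state, and every $Y\subseteq\vec G$ with $|Y|\le4D_2n$.

We will twice use the following estimate, valid for $1\le y\le D$:
\begin{equation}\label{eq:finger}
\sum_{|E_0|\le yn}\PP[E_0\subseteq G]\le\sum_{j\le yn}\frac{(Dn)^j}{j!}\le(eD)^{yn}.
\end{equation}

\begin{lemma}\label{lem:typical}
The pair $(G,G')$ is typical with probability at least $1-\exp\{-D^{1/3}n\}$.
\end{lemma}
\begin{proof}
We have $\PP[|G'|>D_1n]\le e^{-D_1n/3}$. Given $J,F,U,Y$, let $E_0$ consist of the underlying edges of $Y$ and of the non-foreign arcs of $F$. Then $|E_0|\le5D_2n$, and each $E_0$ arises from $\exp\{O(D_2n)\}$ choices of the data.

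Fix the data and condition on $E_0\subseteq G$. The number of edges of $G'\setminus E_0$ that underlie an arc of $\cS(Y)$ is binomial with mean at most $D_1|\cS(Y)|/\Lambda$. Each edge underlies at most two arcs. By Lemma~\ref{lem:tools}(i), inequality \eqref{eq:typical} fails with conditional probability at most $\exp\{-D^{2/5}n\}$. Now sum using \eqref{eq:finger}.
\end{proof}

\begin{lemma}[Transference]\label{lem:transfer}
For every $A>0$ there is $c>0$ such that the following holds for large $D$. Let $(G,G')$ be typical, let $X\subseteq\vec{G'}$, and write $w=w_X^{D_1}$. If $(F,U)$ is admissible and $w(F,U)\ge e^{-An}$, then at least $cn^r$ arcs $S\notin F$ satisfy
\[
w(F+S,U)\ge c\,w(F,U).
\]
\end{lemma}
\begin{proof}
Abbreviate $\Phi_Y=\Phi_Y(F,U)$ and put $\rho=D_2/D_1$. Under $\PP$, let $Y$ contain each arc of $X$ independently with probability $\rho$. Define the planted law
\[
\QQ(Y)=\frac{\PP(Y)\,\Phi_Y}{\rho^h\Phi_X}.
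\]
Under $\QQ$, the set $Y$ is the union of a uniformly chosen set counted by $\Phi_X$ and an independent sample from $\PP$. Since $|X|\le2D_1n$, we have $\QQ[|Y|>4D_2n]\le1/4$. The definition gives $\QQ[\Phi_Y<\rho^h\Phi_X/4]\le1/4$. So with $\QQ$-probability at least $1/2$, the set $Y$ is \emph{rich}, meaning that
\[
|Y|\le4D_2n\qquad\text{and}\qquad\Phi_Y\ge D_2^he^{-An}/4.
\]

Fix a rich $Y$. Let $\pi_S$ be the proportion of the sets counted by $\Phi_Y$ that contain $S$, and let $Y^+=\{S\in Y:\pi_S\ge a/D_2\}$. Then $\sum_{S\notin Y^+}\pi_S\le4an\le h/4$. Hence at least half of the counted sets have at least $h/2$ arcs in $Y^+$, and
\[
\frac{D_2^he^{-An}}8\le\frac{2^h(|Y^+||Y|)^{h/2}}{h!}.
\]
As $h\ge N/2$, this gives $|Y^+|\ge2c_1D_2n$ for some $c_1=c_1(A)>0$. At most $2h$ arcs have $\pi_S>1/2$, so at least $c_1D_2n$ arcs satisfy $a/D_2\le\pi_S\le1/2$. For each such arc,
\[
\Phi_{Y-S}(F+S,U)=\pi_S\Phi_Y\qquad\text{and}\qquad\Phi_{Y-S}=(1-\pi_S)\Phi_Y.
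\]
Therefore $S\in\cS(Y-S)$ and $\QQ(Y-S)\ge\QQ(Y)/(4\rho)$. Summing over rich $Y$ and these arcs $S$, we obtain
\[
\sum_{|Y'|\le4D_2n}\QQ(Y')\,|\cS(Y')\cap X|\ge\frac12\cdot c_1D_2n\cdot\frac1{4\rho}=\frac{c_1D_1n}8 .
\]
By \eqref{eq:typical}, it follows that $\EE_\QQ|\cS(Y)|\ge c_1n\Lambda/64\ge2c_2n^r$ for some $c_2=c_2(A)>0$.

There are at most $n^r$ arcs, so at least $c_2n^r$ of them lie in $\cS(Y)$ with $\QQ$-probability at least $c_2$. For each such $S$,
\[
c_2\le\frac{\EE_\PP[\Phi_Y\mathbf 1_{S\in\cS(Y)}]}{\rho^h\Phi_X}
\le\frac{D_2}a\cdot\frac{\rho^{h-1}\Phi_X(F+S,U)}{\rho^h\Phi_X}
=\frac{w(F+S,U)}{a\,w(F,U)}.
\]
Take $c=ac_2$.
\end{proof}

\section{Cycle modifications and completion}\label{sec:completion}

Fix $J$ and a set $F_0$ of arcs with pairwise disjoint underlying edges. A vertex is \emph{active} if one of its slots is not covered by $F_0$. A \emph{$\zeta$-rescue system} assigns to every active $v$ a set $E_v$ of $K$ edges through $v$, subject to two conditions:
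\begin{itemize}
\item each $e\in E_v$ has exactly two vertices in $J$, and $e-v$ avoids the underlying edges of $F_0$;
\item the union of the sets $E_v$ is $\zeta$-sparse.
\end{itemize}

\begin{theorem}[Completion]\label{thm:completion}
For all $A,\zeta>0$ there is $C\ge1$ such that the following holds for every $\theta\in(0,1]$ and all $D\ge D_0(A,\zeta,\theta)$. Let $G\sim\cG(D)$, and form $T$ by keeping each edge of $G$ independently with probability $\theta$. With probability at least $1-e^{-n\log D}$, the pair $(G,T)$ has the following property. Suppose that $D^{-1/5}n\le s\le n/C$ is an integer, and that $J$, $(F_0,U_0)$, $P\subseteq G$ and $W\subseteq T$ satisfy:
\begin{enumerate}
\item the underlying edges of $F_0$ are pairwise disjoint, and at most $n/\log^2n$ of them lie outside $G$;
\item $|F_0|+|U_0|\le s$ and $w^D_{\vec P}(F_0,U_0)\ge e^{-An}$;
\item $P$ contains a $\zeta$-rescue system for $J$ and $F_0$;
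\item $|W|\le\theta Ds$.
\end{enumerate}
Then there is a tour consisting of $F_0$, arcs of $\vec P$, and at most $Cs$ arcs with underlying edges in $T\setminus W$.
\end{theorem}

The proof uses two modifications of a state. We begin with the one that makes progress. Given $X$, write $w=w_X^{D_1}$. For an arc $S_0\subseteq U$, a \emph{$c$-repair at $S_0$} is a set $\Sigma$ of $r$ arcs with pairwise disjoint underlying edges, each containing exactly one slot of $S_0$, such that
\[
w(F\cup\Sigma,U\setminus S_0)\ge c\,w(F,U).
\]

\begin{lemma}\label{lem:repair}
For every $A>0$ there is $c\in(0,1)$ such that the following holds for large $D$. Let $(G,G')$ be typical and $X\subseteq\vec{G'}$. Suppose that $U\ne\varnothing$, $h(F,U)\ge2N/3$, $w(F,U)\ge e^{-An}$, and $F$ has at most $n/\log^2n$ foreign arcs. Then some arc $S_0\subseteq U$ has at least $cn^{r(r-1)}$ $c$-repairs.
\end{lemma}
\begin{proof}
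We first find $S_0\subseteq U$ with $w(F+S_0,U\setminus S_0)\ge w(F,U)/2$. If $|U|=r$, take $S_0=U$. Otherwise, choose $x^+,y^-,y'^-\in U$ with $y\ne y'$. In each counted partial tour, at most one of $y,y'$ starts the path that ends at $x$. So one of them can be joined from $x$ without closing a cycle in at least half of these partial tours. Complete this arc with any $r-2$ private slots from $U$.

Apply Lemma~\ref{lem:transfer}, with $A+1$ in place of $A$, a total of $r-1$ times. We get $\Omega_A(n^{r(r-1)})$ sequences $(S_1,\dots,S_{r-1})$ with
\[
w(F+S_0+\dots+S_{r-1},U\setminus S_0)=\Omega_A(w(F,U)).
\]
After discarding $o(n^{r(r-1)})$ sequences, the underlying edges of $S_0,\dots,S_{r-1}$ are pairwise disjoint. By interchanging $S_1$ and $S_2$ where necessary, which at most halves the number of sequences, we may also assume the following. At least half of the counted partial tours extend to a tour that traverses $S_0,S_1,S_2$ in this cyclic order.

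Let $S_i$ go from $x_i$ to $y_i$. Regroup the slots of $S_0,\dots,S_{r-1}$ into arcs
\[
x_0\to y_1,\qquad x_2\to y_0,\qquad x_1\to y_2,\qquad x_i\to y_i\quad(3\le i\le r-1).
\]
Each of the last $r-2$ arcs receives one private slot of $S_0$, and the other private slots are distributed by a fixed rule. A tour with the above cyclic order becomes
\[
x_0\to y_1\rightsquigarrow x_2\to y_0\rightsquigarrow x_1\to y_2\rightsquigarrow x_0,
\]
which is again a tour. So the new arcs form a $c$-repair for a suitable $c$. Each repair arises from $O(1)$ sequences.
\end{proof}

The second modification inserts rescue edges. The next lemma keeps such edges available. For a set $Z$ of active vertices, write $E_Z=\bigcup_{v\in Z}E_v$. An \emph{enlargement} of $Z$ first adds some active vertices, called \emph{seeds}. Then, as long as some active $v\notin Z$ has more than $K/2$ edges $e\in E_v$ for which $e-v$ meets $V(E_Z)$, it adds $v$.

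\begin{lemma}\label{lem:closure}
Given a $\zeta$-rescue system, start from $Z=\varnothing$ and perform enlargements with at most $y$ seeds in total, where $1\le y\le\zeta n/(2K)$. Then $|Z|\le2y$. Moreover, the vertices added in each enlargement can be ordered so that each of them, $v$, has two edges $e,e'\in E_v$ with the following property. The sets $e-v$ and $e'-v$ are disjoint from each other, and from all edges of $E_u$ for every earlier $u\in Z$.
\end{lemma}
\begin{proof}
Let $Z'$ be a nonempty set of at most $2y$ active vertices. Call a pair $(v,e)$ with $v\in Z'$ and $e\in E_v$ \emph{dirty in $Z'$} if some vertex of $e-v$ lies in another edge of $E_{Z'}$. Put $x=|E_{Z'}|$, and define
\[
x_1=\sum_{e\in E_{Z'}}(|e\cap Z'|-1),\qquad
x_2=\sum_{u\in V(E_{Z'})\setminus Z'}(d_{E_{Z'}}(u)-1).
\]
Sparseness gives $x+x_1-|Z'|+x_2=rx-|V(E_{Z'})|\le(1+\xi)x$. Thus $x_1+x_2\le2\xi K|Z'|$. At most $x_1+2x_2$ edges occur in dirty pairs, so the number of dirty pairs is at most $4r\xi K|Z'|=K|Z'|/10$.

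Every non-seed of $Z$ belongs to more than $K/2$ dirty pairs in $Z$. So while $|Z|\le2y$, at most a fifth of $Z$ consists of non-seeds. Hence $|Z|$ never reaches $2y$.

Order the vertices of one enlargement from last to first, each time choosing a vertex with at most $K/10$ dirty pairs in the set not yet ordered. For each of these vertices $v$, at most $K/2$ edges of $E_v$ meet, outside $v$, an edge belonging to a vertex from an earlier enlargement. At least $2K/5$ edges remain, and any two of them have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
We first pass to a sparser hypergraph, then describe a procedure, and finally bound the probability that it fails too often.

\emph{Sparsification.} By Lemma~\ref{lem:typical} and Markov's inequality, except with probability $2\exp\{-D^{1/3}n/2\}$, we have $|G|\le Dn$ and
\[
\PP[(G,G')\text{ is not typical}\mid G]\le\exp\{-D^{1/3}n/2\}.
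\]
Fix such a $G$ and data satisfying (i)--(iv). Put $X=\vec P\cap\vec{G'}$ and $w=w_X^{D_1}$. Taking expectations over $G'$,
\[
\EE\,w(F_0,U_0)=w^D_{\vec P}(F_0,U_0)\ge e^{-An}.
\]
Also $w(F_0,U_0)\le(2|G'|/D_1)^h/h!\le\exp\{2|G'|/D_1\}$, so its second moment is at most $e^{5n}$. By Cauchy--Schwarz, the non-typical choices of $G'$ contribute at most $e^{-An}/2$ to the expectation. Fix a typical $G'$ with $w(F_0,U_0)\ge e^{-An}/2$.

\emph{The procedure.} Take $c$ from Lemma~\ref{lem:repair} with $A+2r+1$ in place of $A$. Put $z=C_1s$, where the integer $C_1=C_1(A)$ is chosen below. We maintain a state $(F,U)$, a set of \emph{frozen} arcs in $F$, and a vertex set $Z$ all of whose slots are covered by frozen arcs. Initially the state is $(F_0,U_0)$, the frozen arcs are those of $F_0$, and $Z=\varnothing$. All choices are made by taking the first option in a fixed order.

While $U\ne\varnothing$, choose $S_0$ as in Lemma~\ref{lem:repair}. If some $c$-repair $\Sigma$ at $S_0$ has all its underlying edges in $T\setminus W$, pass to $(F\cup\Sigma,U\setminus S_0)$. Otherwise, record a \emph{failure}, and abort if it is the $z$th one.

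After any earlier failure, enlarge $Z$ with the $r$ vertices of $S_0$ as seeds. Treat the new vertices $v$ in the order given by Lemma~\ref{lem:closure}. For each slot of $v$ not yet covered by a frozen arc, take one of the two edges $e$ from that lemma, and let $S$ be an arc on $e$ containing this slot. No vertex of $e-v$ lies in a frozen arc. \emph{Insert} $S$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item Take in turn each slot $\sigma$ of a vertex of $e$ that is neither in $U$ nor covered by $F$. Add to $F$ the arc through $\sigma$ that belongs to the most counted sets $M$.
\item Delete from $F$ every unfrozen arc that has a vertex in $e$, and add its slots to $U$.
\item Add $S$ to $F$, freeze it, and remove its slots from $U$.
\end{enumerate}
After (2), a vertex of $(e-v)\cap J$ is isolated in every counted partial tour, so (3) closes no cycle. Thus (2) and (3) preserve $h$ and every counted set $M$.

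Fixing the arc at $\sigma$ in (1) multiplies the weight by at least $D_1/d_X(\sigma)\ge\exp\{-d_X(\sigma)/D_1\}$. A slot that is in $U$ or covered by $F$ keeps this property, so no slot is treated twice. Hence all insertions together lose at most a factor $\exp\{r|X|/D_1\}\le e^{2rn}$.

There are at most $rz$ seeds and hence at most $4rz$ insertions. Each insertion adds $O(1)$ slots to $U$ and lowers $h$ by $O(1)$. Each repair removes $r$ slots from $U$ and lowers $h$ by $r-1$. So there are $O(z)$ repairs. Choose $C$ large in terms of $C_1,c,\zeta$. Since $z\le C_1n/C$, Lemma~\ref{lem:closure} applies, and throughout the procedure
\[
h\ge N-O(z)\ge2N/3,\qquad w\ge\tfrac12e^{-An}c^{O(z)}e^{-2rn}\ge e^{-(A+2r+1)n}.
\]
By induction, Lemma~\ref{lem:repair} therefore applies at every step. Unless it aborts, the procedure ends with $U=\varnothing$ and positive weight. This gives the required tour.

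\emph{The probability of aborting.} Fix $s$. Suppose that the procedure aborts for some data and some $G'$. Let $T_0$ be the set of underlying edges of the repairs it used. Replacing $T\setminus W$ by $T_0$ does not change the run, so the run is determined by the \emph{record}
\[
\bigl(J,\ X,\ F_0,\ U_0,\ (E_v),\ T_0\bigr).
\]
Let $E_0$ consist of $T_0$, the rescue edges, and the underlying edges of $X$ and of the non-foreign arcs of $F_0$. Then $E_0\subseteq G$ and $|E_0|\le2D_1n$. Each $E_0$ arises from $\exp\{O(D_1n)\}$ records. By \eqref{eq:finger}, the sum of $\PP[E_0\subseteq G]$ over all records of aborting runs is $\exp\{O(D_1n\log D)\}$.

Fix such a record. It determines the $z$ failed arcs and their $c$-repairs. The underlying edges of the failed arcs are pairwise disjoint, because the vertices of each one enter $Z$ immediately afterwards. Let $\cR$ be the family of underlying edge sets of these repairs, omitting those that include a member of $E_0$.

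An edge meets at most $r$ failed arcs. So each edge set arises from $O(1)$ repairs, and only $O(|E_0|n^{(r-1)^2})$ edge sets are omitted. Thus $|\cR|=\Omega_A(zn^{r(r-1)})$.

Form $T^*$ by keeping each edge of $T$ with probability $1/2$. Given $E_0\subseteq G$, the $r$-sets outside $E_0$ lie in $T^*$ independently with probability $\theta D/(2\Lambda)$. In Lemma~\ref{lem:tools}(ii) we have
\[
\mu=\Omega_A\bigl(z(\theta D)^r\bigr)\qquad\text{and}\qquad\bar\Delta=O\bigl(\mu(\theta D)^{r-1}\bigr).
\]
For the second bound, a member of $\cR$ that intersects a given one belongs to one of $O(1)$ failed arcs. Each of its at most $r-1$ new edges passes through a vertex of that arc. Hence $T^*$ contains no member of $\cR$ with conditional probability at most $\exp\{-c'z\theta D\}$, where $c'=c'(A)>0$. Set $C_1=\lceil2/c'\rceil$.

If the procedure aborts, then no member of $\cR$ lies in $T\setminus W$. Given $(G,T)$, the set $T^*$ avoids $W$ with probability at least $2^{-\theta Ds}$. So the probability that some run with parameter $s$ aborts is at most
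\[
2^{\theta Ds}\exp\{O(D_1n\log D)-2\theta Ds\}\le\exp\{O(D^{1/2}n\log D)-\theta D^{4/5}n\}.
\]
Summing over $s$ completes the proof.
\end{proof}

\section{Packing by levels}\label{sec:levels}

We now prove Theorem~\ref{thm:core}. For $\alpha\in(0,1/2]$, put $A_\alpha=4+\log(6/\alpha)$, and take $\zeta_\alpha$ from Lemma~\ref{lem:sparse} with $a=40rK/\alpha$. Let $C_\alpha$ be the constant of Theorem~\ref{thm:completion} for $A_\alpha,\zeta_\alpha$. Put $\beta_\alpha=e^{-rC_\alpha}/(2C_\alpha)$, and let $\gamma_\alpha$ be sufficiently small in terms of $\alpha$ and $\beta_\alpha$. Choose constants with
\[
1/t_0\ll1/b,\ \eta\ll\gamma_\eps\ll\eps\ll\gamma_{1/2},
\]
where $b$ is a power of two and $t_0$ is also large in terms of $\ell$. Only $t_0$ depends on $\ell$.

\subsection{Splitting the hypergraph}
Choose $j$ with $t:=d/2^j\in[t_0,2t_0)$, and put $d_i=d/2^i$. We halve $H$ repeatedly, to depth $j$. A piece at depth $i$ is split by independent fair coins, conditioned on the following event: in both halves, the degree of every $v\notin B$ is within $d_i^{2/3}$ of half its degree in the piece.

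By induction, these degrees are $(1\pm2\eta)d_i$ at depth $i$. Each of the bad events has probability at most $2\exp\{-d_i^{1/3}\}$ and shares coins with at most $2rd_i$ others. So Lemma~\ref{lem:tools}(iii) applies with $x=d_i^{-2}$.

Call the $2^j$ final pieces \emph{bricks}. Group them into a sequence of \emph{levels} of $b$ bricks each, and put $D=bt$. For a given level, let $G$ be its union with the preceding level; for the first level, use the following one instead.

\begin{lemma}\label{lem:good}
With probability $1-O(n^{-3r})$, the following hold for every level and for both $\alpha\in\{1/2,\eps\}$.
\begin{enumerate}
\item $\Delta_2(G)\le5r$.
\item Suppose that each $v$ in some vertex set is assigned a set $P_v\subseteq G$ of at least $\alpha D/10$ edges through $v$. Then there are $K$-element subsets $E_v\subseteq P_v$ whose union is $\zeta_\alpha$-sparse.
\item For every brick $T$ of the level, $(G,T)$ has the property in Theorem~\ref{thm:completion}, with parameters $A_\alpha$, $\zeta_\alpha$, degree $2D$ and $\theta=1/(2b)$.
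\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $n^{r-1}$ levels, so it suffices to obtain failure probability $O(n^{-4r})$ for one of them. Without the conditioning, $(G,T)$ would have the law in Theorem~\ref{thm:completion}. At each depth, at most $2b$ halvings affect $G$. By Lemma~\ref{lem:tools}(iii), the conditioning multiplies the probability of any event about $(G,T)$ by at most $\prod_i(1-d_i^{-2})^{-2bn}\le e^n$. This gives (iii).

The coins of a fixed edge set $E_0$ are involved in at most $r|E_0|$ bad events at each depth. Hence
\[
\PP[E_0\subseteq G]\le\Bigl(\frac{2D}\Lambda\prod_i(1-d_i^{-2})^{-r}\Bigr)^{|E_0|}\le\Bigl(\frac{4D}\Lambda\Bigr)^{|E_0|}.
\]
So (i) fails with probability $O(n^{2-5r})$. By Lemma~\ref{lem:sparse} and Markov's inequality, with probability $1-O(n^{-4r})$ we have
\[
\sum_{\zeta_\alpha\text{-crowded }E_0\subseteq G}\Bigl(\frac{10rK}{\alpha D}\Bigr)^{|E_0|}<1.
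\]
Given the sets $P_v$, choose the $E_v$ independently and uniformly. Their union contains a given $E_0$ with probability at most $(10rK/(\alpha D))^{|E_0|}$. Thus it is $\zeta_\alpha$-sparse with positive probability, which proves (ii).
\end{proof}

Fix $H$ and a splitting with these properties, together with sets $f_{v,i}$ satisfying (a)--(c). The rest of the argument is deterministic. By (c), in a union of $i$ bricks with the edges meeting $B$ removed, every $v\notin B$ has degree $it\pm(2\eta it+\ell)$. In particular, its degree in $G-B$ is between $D$ and $3D$.

\subsection{Rounds and tasks}
We build the cycles in \emph{rounds} of $r-1$, indexed within a round by $\mathbb Z_{r-1}$, and stop as soon as we have $k$ cycles. In each round, every vertex $v$ receives a label $\lambda(v)\subseteq\mathbb Z_{r-1}$. Cycle $i$ will have intersection set $J_i=\{v:i\in\lambda(v)\}$. Thus $v$ lies in $r-1+|\lambda(v)|$ edges of the round.

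A \emph{task} prescribes the labels on a small vertex set, and possibly some edges inside it. There are three types.
\begin{enumerate}[label=(T\arabic*)]
\item For an edge $e\in G-B$, require cycle $0$ to contain $e$. Two vertices of $e$ have label $\{0\}$, and the others have label $\{1\}$.
\item For a pair $(u,v)$ outside $B$, require $\lambda(u)=\{0,1\}$ and $\lambda(v)=\varnothing$.
\item For $v\in B$, let $f_i$ be the set $f_{v,\cdot}$ whose index is that of cycle $i$ of this round, if this index is at most $k$. Require cycle $i$ to contain $f_i$, and put $\lambda(v)=\varnothing$. Two vertices of $f_i-v$ have label $\{i\}$ and the others have label $\{i+1\}$, except that one label $\{0\}$ in $f_0$ is changed to $\{0,1\}$.
\end{enumerate}
In each task the labels have average size $1$. Every round includes the tasks (T3) for all $v\in B$. By (a), a vertex outside $B$ belongs to at most one such task in the entire construction.

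A round is \emph{$\gamma$-light} if its tasks are disjoint and their union $Z$ satisfies two conditions: $|Z|\le\gamma n$, and every $v\notin B$ lies in at most $\gamma D$ edges $e\in G-B$ for which $e-v$ meets $Z$.

\begin{lemma}\label{lem:run}
Let $\alpha\in\{1/2,\eps\}$ and $\gamma=\gamma_\alpha$, and let $T$ be a brick of the current level. Let $P\subseteq(G-B)\setminus T$ satisfy $d_P(v)=d_0\pm\gamma D$ for all $v\notin B$, where $\alpha D\le d_0\le2D$. Consider at most $t$ rounds that are $\gamma$-light and whose prescribed edges are distinct and lie outside $P\cup(T-B)$. Then these rounds can be carried out by edge-disjoint cycles whose other edges lie in $P\cup(T-B)$. Every vertex outside the tasks of a round has a singleton label in that round.
\end{lemma}
\begin{proof}
We remove edges from $P$ as they are used. This lowers each degree by at most $2rt\le2r\gamma D$.

We first choose the labels for a round. To have $|J_i|=N$ for all $i$, each singleton label must occur a specified number $N\pm\gamma n$ of times outside $Z$. These numbers sum to $n-|Z|$. Sort the required labels and deal them cyclically into $\lfloor\gamma n\rfloor$ piles. Each pile has size $1/\gamma+O(1)$ and contains each label $1/(\gamma(r-1))+O(1)$ times. Partition $[n]\setminus Z$ into blocks of the same sizes, and distribute each pile over its block uniformly at random. Any $r-1$ vertices outside $Z$ then receive any given singleton labels with probability $(r-1)^{-(r-1)}+O(\gamma)$.

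Put $\kappa=(\frac{r-2}{r-1})^{r-2}\ge1/e$. By Lemma~\ref{lem:balance}, some outcome has the following property for all $v\notin B$ and all $i$. Among the edges $e\in P$ through $v$ for which $e-v$ avoids $Z$,
\begin{itemize}
\item $\kappa d_0+O(\gamma D)$ have $|(e-v)\cap J_i|=1$;
\item $\kappa d_0/2+O(\gamma D)$ have $|(e-v)\cap J_i|=2$.
\end{itemize}

Consider cycle $i$. Take $J=J_i$, and let $F_0$ consist of one arc on each edge prescribed for this cycle. Every slot of a vertex outside $B$ has degree $\kappa d_0+O(\gamma D)$ in $\vec P$, and $\Delta_2(\vec P)\le10r$. Lemma~\ref{lem:greedy}, applied at scale $\kappa d_0\ge\alpha D/3$, gives $U_0$ with
\[
|F_0|+|U_0|\le\beta_\alpha n\qquad\text{and}\qquad w^{2D}_{\vec P}(F_0,U_0)\ge e^{-A_\alpha n}.
\]
No vertex of $B$ is active. The two edge counts above and Lemma~\ref{lem:good}(ii) therefore give a $\zeta_\alpha$-rescue system in $P$. At most $|B|\le n/\log^2n$ arcs of $F_0$ are foreign.

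Let $W$ consist of the edges of $T$ that meet $B$ or have already been used. Write $C=C_\alpha$ and $\beta=\beta_\alpha$. When $g<rt$ cycles of these rounds have been built, apply Lemma~\ref{lem:good}(iii) with $s=s_g:=\lceil\beta n(1+C/t)^g\rceil$. We have $(2D)^{-1/5}n\le\beta n\le s_g\le n/C$. By induction and (b),
\[
|W|\le n+\sum_{g'<g}Cs_{g'}\le n+Cg+\beta nt\bigl((1+C/t)^g-1\bigr)\le ts_g,
\]
since $\beta t\ge2$. As $\theta\cdot2D=t$, all the hypotheses hold, and we obtain the next cycle.
\end{proof}

\subsection{Processing a level}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We maintain the following invariant. When a level begins, the unused edges of $H-B$ in earlier levels form a set $R$ that lies in the preceding level and satisfies $\Delta_1(R)\le3\eps D$.

Let $Q$ be the set of currently unused edges of $H-B$ in $R$ and in the current level. Initially $d_Q(v)=D\pm4\eps D$ for $v\notin B$. Let $\bar d$ be the mean of these degrees. Choose integers $a_v$ with sum zero and $|d_Q(v)-\bar d-a_v|<1$. Create tasks (T2) on pairs $(u,v)$ with $a_u>0>a_v$, so that each $v$ occurs in $|a_v|$ of them. Also create a task (T1) for every edge of $R$. Each vertex lies in at most $12\eps D$ of these tasks.

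To schedule them, divide the first rounds of the level into $\lceil13r\eps D\rceil$ groups of $q=\lceil\eps^{-1/2}\rceil$ rounds. Greedily assign every task to a group, so that it is disjoint from the other tasks of that group, including those of type (T3). This is possible because at most $r(12\eps D+1)$ groups are forbidden for each task.

Within a group, assign the tasks to rounds independently at random. By Lemma~\ref{lem:balance} and (c), in some outcome the following holds for each round, with task union $Z$. Every $v\notin B$ lies in $O(\sqrt\eps D)$ edges $e\in G-B$ for which $e-v$ meets $Z$. Degrees in $G-B$ are at least $D$, so double counting gives $|Z|=O(\sqrt\eps n)$. Thus these $O(\sqrt\eps D)$ rounds are $\gamma_{1/2}$-light. All later rounds have only tasks (T3), and are $\gamma_\eps$-light by (b) and (c).

We carry out the rounds in \emph{runs} of $\lfloor t\rfloor$. Put $\bar d_i=\bar d-(i-1)r\lfloor t\rfloor$, and let $i^*$ be the last index with $\bar d_{i^*}\ge2\eps D$. Then $i^*t\le0.4D$, so we can choose bricks $T_1,\dots,T_{i^*}$ of the level. For run $i\le i^*$, apply Lemma~\ref{lem:run} with
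\[
T=T_i,\qquad P=Q\setminus(R\cup T_i\cup\dots\cup T_{i^*}),\qquad d_0=\bar d_i-(i^*-i+1)t.
\]
The bricks $T_i,\dots,T_{i^*}$ are still untouched in the core, and $d_0\ge\bar d_{i^*}-t\ge\eps D$.

It remains to check the degrees. A vertex outside $B$ loses $r$ edges of $Q$ per round, apart from the changes due to (T2) and a total error of at most $1$ due to (T3). There are two cases.
\begin{enumerate}
\item Suppose that run $i$ contains one of the initial $O(\sqrt\eps D)$ rounds. Then $\bar d_i\ge D-O(\sqrt\eps D)$, so $d_0\ge D/2$. Also $d_P(v)=d_0\pm O(\eps D)$. The lemma applies with $\alpha=1/2$.
\item In every later run, all of $R$ has been used, and the tasks (T2) have ensured that $d_Q(v)=\bar d_i\pm2$. Hence $d_P(v)=d_0\pm(2\eta D+\ell+2)$. The lemma applies with $\alpha=\eps$.
\end{enumerate}
After run $i^*$, the set $Q$ lies in the current level and $\Delta_1(Q)\le2\eps D+2$. This restores the invariant.

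If we finish all the levels without reaching $k$ cycles, then at most $Dn$ edges of $H-B$ are unused. So $kN>|H-B|-Dn$. With $C=2rbt_0$, this contradicts the assumption $k\le|H-B|/N-C$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Two questions remain. Can the constant $C$ in Theorem~\ref{thm:main} be replaced by $o(1)$? And for $r\ge4$, is $\nu(\cH_m)$ whp always the integer part of the upper bound? Our method does not decide either, since it needs spare edges at every vertex when the last cycle is built.

Theorem~\ref{thm:completion} has a further consequence. In the \emph{$k$-out $q$-graph}, each vertex independently selects $k$ distinct uniformly random $q$-sets containing it. Devlin and Kahn~\cite{DK} proved that this hypergraph whp has a perfect fractional matching for large constant $k$, and predicted a perfect matching. We confirm this. We do not address their partite version.

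\begin{theorem}
For every $q\ge2$ there is $k$ such that the $k$-out $q$-graph on $n'$ vertices, where $q\mid n'$, whp has a perfect matching.
\end{theorem}
\begin{proof}
Put $r=q+2$ and add a set $J$ of $N=n'/q$ new vertices, so that there are $n=(r-1)N$ vertices in all. The private parts of a tour form a perfect matching of the old vertices. Give each old vertex an infinite sequence of independent uniform $q$-sets of old vertices containing it. Its first $k$ distinct terms are its selections.

We first build a rescue system for $F_0=\varnothing$. For an old vertex $u$, form $E_u$ by adding uniformly random pairs from $J$ to its first $K$ terms. Choose independent uniform injections $\psi_1,\dots,\psi_K$ from $J$ to the old vertices. For $v\in J$, the $i$th edge of $E_v$ consists of term $K+i$ of $\psi_i(v)$, the vertex $v$, and another uniformly random vertex of $J$.

A uniform injection takes $x$ prescribed values with probability at most $(e/n')^x$. So the union $E$ of these sets satisfies $\PP[E_0\subseteq E]\le(a/\Lambda)^{|E_0|}$ for all $E_0$, where $a=a(r)$. Whp each $E_v$ has $K$ distinct edges, and by Lemma~\ref{lem:sparse} the union is whp $\zeta$-sparse for some $\zeta=\zeta(r)$. Take $C$ from Theorem~\ref{thm:completion} with $A=5$, and let $D$ be large.

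Generate $G\sim\cG(D)$, independently of $E$, by giving each $r$-set a Poisson number of copies. Each copy with exactly two vertices in $J$ is given to a uniformly random old vertex in it. The old parts of the copies given to $u$ are independent uniform $q$-sets containing $u$. We may therefore take them to be the terms of $u$ from position $2K+1$ onwards. Let $W$ consist of the edges with a copy whose owner has more than $k_0$ copies. For a large constant $k_0$, whp $|W|\le n$. With $k=2K+k_0$, the private part of every arc on $(G\setminus W)\cup E$ is a selected set.

For every $G_0$ with $|G_0|\le Dn$,
\[
\PP[G\cup E=G_0]\le\PP[G=G_0]\sum_{E_0\subseteq G_0}(a/D)^{|E_0|}\le e^{an}\,\PP[G=G_0].
\]
Hence whp $G\cup E$ has the property in Theorem~\ref{thm:completion} with $\theta=1$.

Each slot has degree in $\vec G$ with mean $(1+o(1))\kappa D$ and variance $O(D)$, where $\kappa$ is as in Lemma~\ref{lem:run}. The sum $\sum_\sigma|d_{\vec G}(\sigma)-\kappa D|$ therefore has mean $O(\sqrt Dn)$, and it has variance $O(Dn)$ by the Efron--Stein inequality. So whp it is $O(\sqrt Dn)$, also after $W$ is removed. Whp $\Delta_2(G)\le2$. Lemma~\ref{lem:greedy}, applied to the arcs on $G\setminus W$, gives $U_0$ with $|U_0|\le n/(2C)$ and weight at least $e^{-5n}$ at scale $D$. The property in Theorem~\ref{thm:completion}, with $P=(G\setminus W)\cup E$ and $s=\lfloor n/C\rfloor$, now gives a tour on $(G\setminus W)\cup E$.
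\end{proof}

\end{document}
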